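\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\smoo}{\mathcal{C}}
\newcommand{\srf}{\mathcal{S}}
\newcommand{\rem}{\mathcal{R}}
\newcommand{\Ind}{{\rm Ind}_{\mathcal{M}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Bishop discs by dilation]{Bishop discs near a degenerate CR~singularity:\\ a short proof by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\srf$ be a real surface in $\C^2$ that is thin at a non-parabolic CR~singularity $p$.
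Bharali proved that if the Maslov-type index of $p$ is positive, then a $\smoo^1$ family of
analytic discs attached to $\srf$ shrinks to $p$. We give a short proof of this theorem under its
original hypotheses. After a dilation, the whole family comes from one application of the implicit
function theorem at one disc. In a separate section we use the same dilation to show that $\srf$ is
locally polynomially convex at $p$ when the index is not positive, as Bharali conjectured.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{S:intro}

A point $p$ of a real surface $\srf\subset\C^2$ is a \emph{CR~singularity} if $T_p(\srf)$ is a complex
line. One would like to decide from the lowest-order terms of $\srf$ at such a point whether $\srf$ is
\emph{locally polynomially convex} there, that is, whether some compact neighbourhood of $p$ in
$\srf$ equals its polynomial hull.

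For quadratic tangencies the answer is classical. At an elliptic point it is negative, because Bishop
\cite{Bi} found small analytic discs with boundaries in $\srf$. At a hyperbolic point it is
affirmative, by Forstneri\v{c} and Stout \cite{FS}. Both outcomes occur at parabolic points \cite{Jo}.
For tangencies of higher order, Wiegerinck \cite{Wi} obtained discs under a subharmonicity
hypothesis. Bharali \cite{Bh} dispensed with that hypothesis for the following class of points
(we combine his Definitions~1.1 and~1.2).

\begin{definition}\label{D:thin}
Let $\srf\subset\C^2$ be a real surface of class $\smoo^k$, $k\geq3$. A CR~singularity $p$ is
\emph{non-parabolic}, with $\srf$ \emph{thin at $p$}, if there are holomorphic coordinates $(z,w)$ on a
neighbourhood $U_p$ of $p$, centred at $p$, in which
\begin{equation}\label{E:graph}
\srf\cap U_p:\quad w=\varphi(z)=F(z)+\rem(z),\qquad \rem(z)=O(|z|^{m+1}).
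\end{equation}
Here $2\leq m<k$, and $F$ is a real-valued homogeneous polynomial of degree $m$ in $z,\zbar$ whose
graph has an isolated CR~singularity. The last condition means that $F_{\zbar}(z)\neq0$ for $z\neq0$.
\end{definition}

The Maslov-type index $\Ind(\srf,p)$ is recalled in Section~\ref{S:index}. Let $\D$ be the unit disc.
We write $A^\alpha(\D;\C^n)$ for the space of continuous maps $\overline\D\to\C^n$ that are holomorphic
in $\D$ and have boundary values of H\"older class $\smoo^\alpha$, with the H\"older norm of those
boundary values. Our purpose is to give a simple proof of the main theorem of \cite{Bh}.

\begin{theorem}[{Bharali \cite[Theorem~1.3]{Bh}}]\label{T:pos}
Let $(\srf,p)$ be as in Definition~\ref{D:thin}, and suppose that $\Ind(\srf,p)>0$. Then $\srf$ is not
locally polynomially convex at $p$. Moreover, for each $\alpha\in(0,1)$ there are $R_0>0$ and a
$\smoo^1$ map $\mathfrak g:(0,R_0)\to A^\alpha(\D;\C^2)$, whose values are non-constant analytic discs,
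such that
\begin{enumerate}
\item[(i)] $\mathfrak g(r)(\partial\D)\subset(\srf\setminus\{p\})\cap U_p$ for all $r\in(0,R_0)$;
\item[(ii)] $\mathfrak g(r)\to p$ uniformly on $\overline\D$ as $r\to0^+$.
\end{enumerate}
\end{theorem}

The device used in our proof also yields the converse.

\begin{theorem}\label{T:neg}
Let $(\srf,p)$ be as in Definition~\ref{D:thin}, and suppose that $\Ind(\srf,p)\leq0$. Then $\srf$ is
locally polynomially convex at $p$. In particular, no non-constant analytic disc has its boundary in a
sufficiently small neighbourhood of $p$ in $\srf$.
\end{theorem}

Theorem~1.5 of \cite{Bh} gives local polynomial convexity when $\rem$ is real-valued and, for
$k\geq4$, excludes certain families of immersed discs shrinking to $p$. Theorem~\ref{T:neg} supplies the
missing half of \cite[Conjecture~1.6]{Bh}, and we know of no earlier proof of it.

The proof of Theorem~\ref{T:pos} has three parts.
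\begin{itemize}
\item \textbf{Part I.} Positivity of the index allows us to assume that $F>0$ away from $0$. As in
\cite{Bh}, the Riemann map $G$ of $\{F<1\}$ then gives a disc $(G,1)$ attached to the graph of $F$.
\item \textbf{Part II.} This one disc persists when $F$ is replaced by any complex-valued function
$\smoo^2$-close to it. In suitable unknowns, the linearised problem consists of recovering two
holomorphic functions from their real parts.
\item \textbf{Part III.} The dilates $r^{-m}\varphi(rz)$ tend to $F$ in $\smoo^2$. We apply Part~II to
them and undo the dilation.
\end{itemize}
Neither dilation nor perturbation of discs is a new idea. Non-isotropic dilations were used at
elliptic points by Sukhov and Tumanov \cite{ST} (see also \cite{GS}), and Part~II is an explicit
instance of the perturbation theory of Forstneri\v{c} \cite{Fo87}. We use no theorem from these papers
or from \cite{Bh}. The outside tools for Theorem~\ref{T:pos} are the Riemann mapping theorem with
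Schwarz reflection, Weierstrass approximation, Privalov's theorem and the implicit function theorem.

Sections~\ref{S:index} and~\ref{S:pos} contain the complete proof of Theorem~\ref{T:pos}.
Section~\ref{S:compare} compares it with earlier arguments, and Section~\ref{S:neg} proves
Theorem~\ref{T:neg}.

\section{Some facts about dilations and the index}\label{S:index}

In the coordinates $(z/r,\,w/r^m)$, $r>0$, the surface \eqref{E:graph} is the graph of
\[
\varphi_r(z):=r^{-m}\varphi(rz).
\]
Let $\Delta\subset\C$ be any closed disc centred at $0$, and let $\smoo^j(\Delta)$ denote the Banach
space of complex-valued $\smoo^j$ functions on it. For small $r>0$ the function $\varphi_r$ is defined
on $\Delta$, and:
\begin{enumerate}
\item[(D1)] $\varphi_r\to F$ in $\smoo^2(\Delta)$ as $r\to0^+$;
\item[(D2)] $r\mapsto\varphi_r$ is a $\smoo^1$ curve in $\smoo^2(\Delta)$.
\end{enumerate}
Indeed, Taylor's theorem gives $D^j\rem(z)=o(|z|^{m-j})$ for $j\leq2$, so
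$D^j(\varphi_r-F)(z)=r^{j-m}(D^j\rem)(rz)$ tends to $0$ uniformly on $\Delta$. Property (D2) holds
because $(r,z)\mapsto\varphi_r(z)$ is of class $\smoo^3$ for $r>0$.

Orient $\srf$ near $p$ by the complex line $T_p(\srf)$. The index $\Ind(\srf,p)$ is the winding number
about $0$ of $\det[X_1\;X_2]$ along a small positively oriented loop around $p$ in $\srf$, where
$(X_1,X_2)$ is a positively oriented frame of $T\srf$ \cite{Fo87,Bh}. A holomorphic change of
coordinates multiplies the determinant by a Jacobian with no zeros near $p$, so it preserves the index.
The frame $(1,\varphi_x)$, $(i,\varphi_y)$ has determinant $-2i\varphi_{\zbar}$. Since
$r^{1-m}\varphi_{\zbar}(rz)\to F_{\zbar}(z)$ by (D1), the index equals the winding number of
$F_{\zbar}$ along the unit circle.

We need only the following part of the index formula in \cite[Lemma~2.4]{Bh}, and we prove it directly.

\begin{lemma}\label{L:sign}
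If $F$ has no zero in $\C\setminus\{0\}$, then $\Ind(\srf,p)=1$. Otherwise $\Ind(\srf,p)\leq0$ and $F$
changes sign.
\end{lemma}

\begin{proof}
Put $\tau(\theta):=F(e^{i\theta})$ and $\gamma:=m\tau+i\tau'$. By homogeneity,
$2F_{\zbar}(e^{i\theta})=e^{i\theta}\gamma(\theta)$. So $\gamma$ has no zeros, and
$\Ind(\srf,p)=1+\mathsf{Wind}(\gamma,0)$. If $\tau$ has no zeros, then $\gamma$ stays in a half-plane
and $\mathsf{Wind}(\gamma,0)=0$.

Suppose $\tau(\theta_0)=0$. Then $\tau'(\theta_0)\neq0$, so $F$ changes sign. Let $\beta$ be a
continuous argument of $\gamma$. Whenever $\beta(\theta)=\beta(\theta_0)$ we have $\tau(\theta)=0$, and
hence $\beta'(\theta)=\im(\gamma'/\gamma)(\theta)=-m<0$. Therefore $\beta(\theta)<\beta(\theta_0)$ for
all $\theta>\theta_0$, and $\mathsf{Wind}(\gamma,0)\leq-1$.
\end{proof}

\section{The proof of Theorem~\ref{T:pos}}\label{S:pos}

Fix $\alpha\in(0,1)$. Let $\smoo^\alpha$ be the Banach algebra $\smoo^\alpha(\partial\D;\C)$, with norm
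$\|\cdot\|$, and consider the real Banach space
\[
X:=\{u\in A^\alpha(\D;\C):u(0)\in\R\}.
\]
Privalov's theorem on conjugate functions can be stated as follows.

\begin{result}[{\cite[Chapter~III, \S13]{Zy}}]\label{R:Privalov}
The map $u\mapsto\re u|_{\partial\D}$ is an isomorphism of $X$ onto $\smoo^\alpha(\partial\D;\R)$.
\end{result}

We also use a standard property of composition. We include its proof because $\srf$ may be only of
class $\smoo^3$.

\begin{lemma}\label{L:comp}
Let $\Delta$ be a closed disc, and let $\mathcal U$ be the convex open set of those $f\in\smoo^\alpha$
that take values in the interior of $\Delta$. Then $(\psi,f)\mapsto\psi\circ f$ is a $\smoo^1$ map
$\smoo^2(\Delta)\times\mathcal U\to\smoo^\alpha$. Its partial derivative in $f$ is
\begin{equation}\label{E:deriv}
h\longmapsto(\psi_z\circ f)\,h+(\psi_{\zbar}\circ f)\,\overline h.
\end{equation}
\end{lemma}

\begin{proof}
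Since $\Delta$ is convex, the mean value inequality gives
\begin{equation}\label{E:bound}
\|\chi\circ f\|\leq C\|\chi\|_{\smoo^1(\Delta)}(1+\|f\|),\qquad\chi\in\smoo^1(\Delta),\ f\in\mathcal U.
\end{equation}
If $\psi$ is a polynomial in $z,\zbar$, then $f\mapsto\psi\circ f$ is $\smoo^1$ with derivative
\eqref{E:deriv}, because $\smoo^\alpha$ is a Banach algebra. Any $\psi\in\smoo^2(\Delta)$ is a
$\smoo^2$-limit of polynomials. By \eqref{E:bound}, the corresponding maps and their derivatives converge
uniformly on bounded subsets of $\mathcal U$. So the same conclusion holds for $\psi$. By \eqref{E:bound}
again, the operator \eqref{E:deriv} is jointly continuous in $(\psi,f)$, with norm at most
$C'\|\psi\|_{\smoo^2(\Delta)}(1+\|f\|)$. This bound shows that the other partial derivative, which is the
operator $\psi\mapsto\psi\circ f$, is locally Lipschitz in $f$. Thus both partial derivatives are
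continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
By Lemma~\ref{L:sign}, after replacing $w$ by $-w$ if necessary, we have $F>0$ on $\C\setminus\{0\}$.

\smallskip
\noindent\textbf{Step 1.} \emph{The model disc.}
The domain $\Omega:=\{F<1\}$ is bounded by the regular real-analytic Jordan curve
$\theta\mapsto F(e^{i\theta})^{-1/m}e^{i\theta}$. Let $G:\D\to\Omega$ be a Riemann map with $G(0)=0$. By
reflection, $G$ extends holomorphically across $\partial\D$, with $G'\neq0$ on $\overline\D$. On
$\partial\D$ we have $F\circ G=1$, and the smooth function
\[
a(\zeta):=2\zeta G'(\zeta)F_z(G(\zeta))
\]
has no zeros, since $F_z=\overline{F_{\zbar}}$ vanishes only at $0$. It is also real-valued, because
\[
0=\frac{d}{d\theta}F(G(e^{i\theta}))=\re\big(ia(e^{i\theta})\big).
\]

\smallskip
\noindent\textbf{Step 2.} \emph{Perturbing the model disc.}
Fix a closed disc $\Delta$, centred at $0$, whose interior contains $\overline\Omega$. For $(\psi,u,v)$
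near $(F,0,0)$ in $\smoo^2(\Delta)\times X\times X$, define a function on $\partial\D$ by
\[
E(\psi,u,v):=\psi\circ(G+\zeta G'u)-(1+iv).
\]
The equation $E=0$ says that the disc $(G+\zeta G'u,\,1+iv)$ has its boundary in the graph of $\psi$. By
Lemma~\ref{L:comp}, $E$ is a $\smoo^1$ map into $\smoo^\alpha$. We have $E(F,0,0)=0$. Since $F$ and $a$
are real, the derivative of $E$ in $(u,v)$ at this point is
\[
(u,v)\longmapsto\re(au)-iv=(a\re u+\im v)-i\re v.
\]
This is an isomorphism $X\times X\to\smoo^\alpha$. Indeed, it sends $(u,v)$ to a given
$b\in\smoo^\alpha$ exactly when
\[
\re v=-\im b\qquad\text{and}\qquad\re u=(\re b-\im v)/a,
\]
and by Result~\ref{R:Privalov} these equations determine first $v$ and then $u$. The implicit function
theorem now provides $\smoo^1$ maps $\psi\mapsto u(\psi),v(\psi)\in X$, defined near $F$ in
$\smoo^2(\Delta)$ and vanishing at $F$, such that $E(\psi,u(\psi),v(\psi))=0$.

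\smallskip
\noindent\textbf{Step 3.} \emph{Undoing the dilation.}
By (D1) and (D2), $u_r:=u(\varphi_r)$ and $v_r:=v(\varphi_r)$ are defined for small $r>0$, are $\smoo^1$
in $r$, and tend to $0$ as $r\to0^+$. Set
\[
\mathfrak g(r):=\big(\,r\,(G+\zeta G'u_r),\ r^m(1+iv_r)\,\big).
\]
This is a $\smoo^1$ curve in $A^\alpha(\D;\C^2)$ of norm $O(r)$, which proves (ii). It remains $\smoo^1$
in the original coordinates of $\C^2$, because the inverse chart is a convergent power series near $0$
and $A^\alpha(\D;\C)$ is a Banach algebra.

The identity $\varphi(rz)=r^m\varphi_r(z)$ shows that $\mathfrak g(r)(\partial\D)\subset\srf\cap U_p$ for
small $r$. This boundary misses $p$ for small $r$, since $G$ has no zeros on $\partial\D$ and
$u_r\to0$. This proves (i).

Finally, the centre
\[
\mathfrak g(r)(0)=\big(0,\ r^m(1+iv_r(0))\big)
\]
is not the origin, because $v_r(0)$ is real. The origin is the only point of \eqref{E:graph} with $z=0$,
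so the centre does not lie in $\srf$. In particular, $\mathfrak g(r)$ is non-constant. Any compact
neighbourhood $K$ of $p$ in $\srf$ contains $\mathfrak g(r)(\partial\D)$ for small $r$, and then
$\mathfrak g(r)(0)\in\widehat K\setminus K$ by the maximum principle. Hence $\srf$ is not locally
polynomially convex at $p$.
\end{proof}

\section{A comparison with previous proofs}\label{S:compare}

The proof in \cite{Bh}, modelled on that of Kenig and Webster \cite{KW}, solves Bishop's equation in
the undilated coordinates. There the linearisation at the disc of size $r$ has an inverse of size
$r^{1-m}$, so the implicit function theorem cannot be started at $r=0$. Existence is obtained by
contraction on a ball of radius $r^{1+\delta}$, after a series of H\"older estimates that track powers
of $r$. A further estimate gives continuity in $r$, and only then does the implicit function theorem
give differentiability.

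We keep the model disc of \cite{Bh}, and our linear problem is essentially the one solved there. But
dividing $z$ by $r$ and $w$ by $r^m$ removes $r$ from that problem. The contraction argument, the
estimates in $r$ and the separate continuity argument are then replaced by (D1) and (D2). This also
answers the objection in \cite[Remark~3.1]{Bh} that the perturbation theorems of \cite{Fo87} are not
quantitative: only one fixed disc is perturbed, so no quantitative statement is needed.

The other constructions known to us have different hypotheses. Those of \cite{ST,GS} concern elliptic
points, for which $m=2$, in almost complex manifolds. Wiegerinck's results \cite{Wi}, recently applied in
\cite{GKM}, require subharmonicity, which can fail under the hypotheses of Theorem~\ref{T:pos}
\cite[Example~4.2]{Bh}. Guilfoyle and Klingenberg \cite{GK} treat non-umbilic elliptic points, and
certain points of higher order, by means of a branched cover, a blow-up and an equivariant index
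computation. They also study regularity of the family up to the singular point, which
Theorem~\ref{T:pos} does not address.

\section{The proof of Theorem~\ref{T:neg}}\label{S:neg}

We shall use two standard results on polynomial hulls.

\begin{result}[{\cite[Theorem~1.2.16]{St}}]\label{R:fibre}
Let $K\subset\C^n$ be compact, and let $P$ be a holomorphic polynomial that is real-valued on $K$. If
$K\cap P^{-1}\{c\}$ is polynomially convex for each $c\in\R$, then so is $K$.
\end{result}

\begin{result}[{Rossi's local maximum principle \cite{Ro}; see \cite[\S2.1]{St}}]\label{R:Rossi}
Let $K\subset\C^n$ and $L\subset\widehat K$ be compact, and let $bL$ be the boundary of $L$ relative to
$\widehat K$. Then $L$ lies in the polynomial hull of $bL\cup(L\cap K)$.
\end{result}

Result~\ref{R:Rossi} has a familiar consequence:
\begin{itemize}
\item[$(*)$] \emph{A real $\smoo^2$ function $\sigma$ cannot attain its maximum over $\widehat K$ at a
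point $q\in\widehat K\setminus K$ where its Levi form is positive definite.}
\end{itemize}
Indeed, near such a point Taylor's formula gives $\sigma(x)\geq\sigma(q)+\re P(x)+c|x-q|^2$, where $c>0$
and $P$ is a holomorphic polynomial with $P(q)=0$. If $q$ were a maximum point, then $|e^P|$ would have a
strict local maximum on $\widehat K$ at $q$. This contradicts Result~\ref{R:Rossi}, with $L$ the
intersection of $\widehat K$ and a small closed ball about $q$.

Step~1 below is the argument used in \cite{Bh} for real $\rem$, where it is credited to Sibony. Step~2
is in the spirit of Forstneri\v{c}'s stability theorem for totally real sets \cite{Fo86}.

\begin{proof}[Proof of Theorem~\ref{T:neg}]
By Lemma~\ref{L:sign}, $F$ changes sign. Let $Y_0$ and $Y_r$ be the graphs of $F$ and $\varphi_r$ over
$\overline\D$.

\smallskip
\noindent\textbf{Step 1.} \emph{$Y_0$ is polynomially convex.}
The function $F$ has no local extremum, since its only critical point is $0$ and it takes both signs
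arbitrarily near $0$. Hence the complement in $\C$ of $\{z\in\overline\D:F(z)=c\}$ has no bounded
component: such a component would lie in $\D$ and contain a local extremum of $F$. So these level sets
are polynomially convex, and Result~\ref{R:fibre} applies with $P=w$.

\smallskip
\noindent\textbf{Step 2.} \emph{For all small $r$, we have $\widehat{Y_r}\cap\{|z|\geq1/2\}\subset Y_r$.}
The hulls $\widehat{Y_r}$ lie in a fixed compact subset of $\overline\D\times\C$. By (D1),
$\max_{Y_r}|P|\to\max_{Y_0}|P|$ for every polynomial $P$. So every cluster point of these hulls as
$r\to0^+$ belongs to $\widehat{Y_0}=Y_0$. Consequently
\[
\eta_r:=\max\{|w-\varphi_r(z)|:(z,w)\in\widehat{Y_r}\}\longrightarrow0.
\]
Fix a smooth $\chi:\C\to[0,1]$ with $\chi=1$ for $|z|\leq1/4$ and $\chi=0$ for $|z|\geq1/2$, and put
\[
\sigma(z,w):=|w-\varphi_r(z)|^2-\eta_r^2\,\chi(z).
\]
The Levi form of $\sigma$, evaluated on a vector $(s,t)\in\C^2$, is
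\[
|t-(\varphi_r)_z\,s|^2+\Big(|(\varphi_r)_{\zbar}|^2
-2\re\big[\,\overline{(w-\varphi_r)}\,(\varphi_r)_{z\zbar}\big]-\eta_r^2\,\chi_{z\zbar}\Big)|s|^2.
\]
On $\widehat{Y_r}\cap\{|z|\geq1/4\}$, the expression in large parentheses equals $|F_{\zbar}|^2+o(1)$
uniformly as $r\to0^+$, by (D1). So the Levi form is positive definite on that set for all small $r$.
On the other hand, $\sigma\leq0$ on $Y_r$ and on $\widehat{Y_r}\cap\{|z|\leq1/4\}$. By $(*)$, the maximum
of $\sigma$ over $\widehat{Y_r}$ cannot be positive. Thus $w=\varphi_r(z)$ at all points of
$\widehat{Y_r}$ where $\chi=0$, as claimed.

\smallskip
\noindent\textbf{Step 3.} \emph{Iteration.}
Let $K_r$ be the graph of $\varphi$ over $\{|z|\leq r\}$. It is the image of $Y_r$ under the linear map
$(z,w)\mapsto(rz,r^mw)$. By Step~2, there is $r_1>0$ such that
$\widehat{K_r}\cap\{|z|\geq r/2\}\subset K_r$ for all $r\leq r_1$. For such $r$, the set
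$L:=\widehat{K_r}\cap\{|z|\leq r/2\}$ satisfies $bL\cup(L\cap K_r)\subset K_{r/2}$. Result~\ref{R:Rossi}
therefore gives $\widehat{K_r}\subset K_r\cup\widehat{K_{r/2}}$. By induction,
\[
\widehat{K_r}\subset K_r\cup\widehat{K_{r/2^n}}\qquad\text{for every }n\geq1.
\]
The hulls on the right shrink to the origin, so $\widehat{K_r}=K_r$.

To return to the original coordinates, let $H$ be the chart $(z,w)$, and let $B\subset U_p$ be a closed
ball about $p$. Take $r$ so small that $K:=H^{-1}(K_r)\subset B$. Then $\widehat K\subset B$. For each
polynomial $P$, the function $P\circ H$ is a uniform limit of polynomials on $B$. Hence
$H(\widehat K)\subset\widehat{K_r}=K_r$, and so $\widehat K=K$.

An analytic disc with boundary in $K$ must therefore lie in $\srf$. Wherever its derivative is non-zero,
it passes through a CR~singularity. For small $r$ the only CR~singularity in $K$ is $p$, so the disc is
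constant.
\end{proof}

\end{document}
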